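\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bt}{\mathbf t}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\subI}{\subseteq^{\cI}}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Saturation of reduced products: a short proof]{A short proof of the saturation dichotomy for reduced products}
\author{Claude}
\date{Autonomous unpublished manuscript}

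\begin{abstract}
We give a short proof of the theorem of De Bondt, Farah, and Vignati that a reduced product $\prod_n M_n/\Fin$ in a countable language is $2^{\aleph_0}$-saturated if its theory is stable, and is not $\aleph_2$-saturated if its theory is unstable. The proof of the first assertion works for all layered ideals and uses no stability theory beyond the definition. The proof of the second works for all analytic ideals that include $\Fin$. We also observe that the first assertion fails for the ideal of sets of asymptotic density zero, which answers a question of the same authors.
\end{abstract}

\maketitle

By a theorem of J\'onsson and Olin (\cite{JO}), reduced products over the ideal $\Fin$ of finite subsets of $\bbN$ are $\aleph_1$-saturated, provided that the language is countable. Under the Continuum Hypothesis ($\CH$), no structure of cardinality $\fc=2^{\aleph_0}$ can do better. Without $\CH$ there is room for more saturation, and De Bondt, Farah, and Vignati discovered that stability decides whether it is present.

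\begin{thm}[{\cite[Theorem~1]{DFV}}]\label{T.1}
Let $M=\prod_n M_n/\Fin$ be a reduced product in a countable language. If $M$ has stable theory, then it is $\fc$-saturated. If moreover every $M_n$ has at most $\fc$ elements, then $M$ is saturated.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{DFV}}]\label{T.2}
Let $M=\prod_n M_n/\Fin$ be a reduced product in a countable language. If $M$ has unstable theory, then it is not $\aleph_2$-saturated. If moreover $\CH$ fails, then $M$ is not saturated.
\end{thm}

We give short proofs of both theorems, in the more general forms in which they appear in \cite[Theorem~5.2 and Corollary~3.2]{DFV}: the first for layered ideals on arbitrary sets (Theorem~\ref{T.stable}), and the second for analytic ideals (Theorem~\ref{T.unstable}). The proof of Theorem~\ref{T.1} quotes nothing but the existence of ultrafilters. The proof of Theorem~\ref{T.2} quotes Ramsey's theorem and the existence of a Hausdorff gap.

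The original proof of Theorem~\ref{T.1}, which is the only one we know of, starts from Palyutin's theory of $h$-formulas and the simple cover property (\cite{Paly}, \cite{Palm}; see \cite{Fr} and \cite{FGT} for later developments). It characterizes stability by way of preservation under reduced powers and $h$-definable preorders. It then brings a given type into a normal form, an $h$-axiomatization, and improves this form in two stages until it is `$h$-maximal'. This yields $2^n$ pairwise inequivalent approximate realizations for every $n$, and these are glued along the branches of a binary tree.

Two changes remove most of these steps. The main one is to leave the type alone and work with an \emph{ultrafilter on $M$} that contains it. Given an equivalence relation on $M$, an ultrafilter either contains one of its classes or avoids all of them, including the class of any point we have just picked. Thus there is no normal form to find and no maximality to prove. Moreover, \emph{two} points at each stage are enough (Lemma~\ref{L.main}). The second change is to test stability \emph{in the factors} (Proposition~\ref{P.stable}). A single four-point configuration in the factors produces both the order property and the omitted type of Theorem~\ref{T.2}, and its absence produces the equivalence relations for Theorem~\ref{T.1}.

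The other ingredients are not new. Lemmas~\ref{L.cover} and~\ref{L.QE} are Palyutin's elimination of quantifiers, stated for sets instead of formulas and proved here in full. Proposition~\ref{P.stable} is a coordinatewise form of his criterion for stability (\cite[Theorem~3]{Paly}, see \cite[Theorem~2.10]{DFV}). From \cite{DFV} we keep the plan of gluing $\fc$ candidates along a partition of the index set and discarding the bad ones, as well as the use of gaps. The construction of the partition goes back to \cite{JK} and \cite{Fa:CH}. Realizing a type by a member of a large family whose average is that type is a classical device of Shelah (\cite[Chapter~III]{Sh}; compare \cite[Theorem~5.6]{FHS}).

\section{Preliminaries}

\subsection{Conventions}
Structures are nonempty and, except in Example~\ref{E.language}, the language is countable. \emph{Definable} means definable without parameters, unless parameters are mentioned. Single letters may denote finite tuples. The \emph{fibres} of a binary relation $R$ are the sets
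\[
R(b)=\{a\mid (a,b)\in R\}.
\]
A relation $R\subseteq M^k\times M^l$ has the \emph{order property} if for every $n$ there are $a^j$ and $b^j$, for $j<n$, such that $(a^j,b^{j'})\in R$ if and only if $j\leq j'$. The theory of $M$ is \emph{stable} if no definable relation on $M$ has the order property.

\subsection{Ideals and boxes}
Throughout, $\cI$ is a proper ideal on a set $I$ and $M=\prod_i M_i/\cI$. Subsets of $I$ that are not in $\cI$ are \emph{positive}, `almost all $i$' means all $i$ outside a set in $\cI$, and $A\subI B$ means $A\setminus B\in\cI$. We write $(a_i)$ for a sequence representing $a\in M^k$. Subscripts $i$ are reserved for coordinates.

\begin{definition}
A \emph{box} in $M^k$ is a set of the form
\[
[X_i]=\{a\in M^k\mid a_i\in X_i\text{ for almost all }i\},
\]
where $X_i\subseteq M_i^k$ are arbitrary sets.
\end{definition}

By the definition of a reduced product, atomic formulas define boxes. The set $M^k$ is a box, and so is the intersection of two boxes. If $R=[R_i]$ is a box in $M^k\times M^l$, then $R(b)=[R_i(b_i)]$.

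The ideal $\cI$ is \emph{atomless} if every positive set splits into two positive sets. In this case any positive sets $Y_0,\dots,Y_{m-1}$ can be shrunk to pairwise disjoint positive sets. To see this, consider the finite partition of $I$ that they generate, split each positive cell into $m$ positive pieces, and replace $Y_j$ with the $j$-th piece of a positive cell included in $Y_j$.

\subsection{Gaps}\label{S.gaps}
A \emph{gap in $Y\subseteq I$} consists of sets $A_\alpha,B_\alpha\subseteq Y$, for $\alpha<\omega_1$, such that
\[
A_\alpha\subI A_\beta\subI B_\beta\subI B_\alpha\qquad\text{whenever }\alpha\leq\beta,
\]
and no set $C$ satisfies $A_\alpha\subI C\subI B_\alpha$ for all $\alpha$. If $\cI=\Fin$, there is a gap in every positive set by Hausdorff's theorem (see \cite[Theorem~9.3.7]{Fa:book}). The same holds for every analytic ideal on $\bbN$ that includes $\Fin$, by Todorcevic's theorem \cite[Corollary~14]{To} applied to the restriction of the ideal to that set. Since there are no gaps in a two-element Boolean algebra, these ideals are atomless.

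\section{Definable sets in reduced products}

In this section $\cI$ is atomless.

\subsection{Elimination of quantifiers}

\begin{lemma}\label{L.cover}
Let $m\geq 0$, and let $P=[P_i]$ and $Q^j=[Q^j_i]$, for $j<m$, be boxes in $M$. Then $P\not\subseteq\bigcup_{j<m}Q^j$ if and only if $P_i\neq\emptyset$ for almost all $i$ and each of the sets $Y_j=\{i\mid P_i\not\subseteq Q^j_i\}$ is positive.
\end{lemma}

\begin{proof}
If $a\in P\setminus\bigcup_j Q^j$, then $a_i\in P_i$ for almost all $i$, and for each $j$ we have $a_i\notin Q^j_i$ on a positive set. Conversely, shrink the sets $Y_j$ to disjoint positive sets. Choose $a_i\in P_i\setminus Q^j_i$ for $i\in Y_j$, and for the remaining $i$ choose $a_i\in P_i$ whenever this is possible. Then $a\in P\setminus\bigcup_jQ^j$.
\end{proof}

\begin{lemma}\label{L.QE}
Every definable subset of $M^k$ is a Boolean combination of definable boxes.
\end{lemma}

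\begin{proof}
We use induction on formulas, and only the existential quantifier needs attention. By the disjunctive normal form, it suffices to consider the projection to $M^k$ of a set $P\setminus\bigcup_{j<m}Q^j$, where $P$ and the $Q^j$ are definable boxes in $M\times M^k$. For a definable box $Q=[Q_i]$ in $M\times M^k$, consider the definable set
\[
D(Q)=\{b\in M^k\mid \emptyset\neq P(b)\subseteq Q(b)\}.
\]
By the cases $m=0$ and $m=1$ of Lemma~\ref{L.cover}, $b\in D(Q)$ if and only if $\emptyset\neq P_i(b_i)\subseteq Q_i(b_i)$ for almost all $i$. Hence $D(Q)$ is a box. By Lemma~\ref{L.cover} again, the projection in question is $D(P)\setminus\bigcup_{j<m}D(Q^j)$.
\end{proof}

\subsection{Stability in the factors}\label{S.factors}
A binary relation is \emph{normal} if any two of its fibres are equal or disjoint. Thus it fails to be normal exactly when there are $u^0,u^1,v^0,v^1$ such that $(u^s,v^t)$ belongs to the relation if and only if $s\leq t$.

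Let $R=[R_i]$ be a nonempty box in $M^k\times M^l$, and let
\[
Y=\{i\mid R_i\text{ is not normal}\}.
\]
For $i\in Y$ fix witnesses $u^0_i,u^1_i,v^0_i,v^1_i$ as above. For $i\notin Y$ fix $u^0_i$ and $v^0_i$, with $(u^0_i,v^0_i)\in R_i$ whenever $R_i\neq\emptyset$, which is the case for almost all $i$. For $S\subseteq Y$ define $u^S\in M^k$ and $v^S\in M^l$ by
\[
(u^S_i,v^S_i)=\begin{cases}(u^1_i,v^1_i)&\text{if }i\in S,\\ (u^0_i,v^0_i)&\text{if }i\notin S.\end{cases}
\]
Then, for all $S,T\subseteq Y$,
\begin{equation}\label{eq.order}
u^S\in R(v^T)\iff S\subI T.
\end{equation}

\begin{proposition}\label{P.stable}
The theory of $M$ is stable if and only if, for every nonempty definable box $R=[R_i]$ in any $M^k\times M^l$, almost all $R_i$ are normal.
\end{proposition}

\begin{proof}
If the set $Y$ associated with such a box $R$ is positive, then $\cP(Y)/\cI$ has arbitrarily long finite chains, and $R$ has the order property by \eqref{eq.order}.

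For the converse, which is needed only in \S\ref{S.failure}, suppose that the theory is unstable. By Lemma~\ref{L.QE}, a Boolean combination of finitely many definable boxes has the order property. By Ramsey's theorem there are witnesses $a^j,b^j$, for $j<4$, such that for $j\neq j'$ the membership of $(a^j,b^{j'})$ in each of these boxes depends only on whether $j<j'$. One of the boxes, say $R=[R_i]$, must distinguish the two cases. Reversing the enumeration if necessary, we have $a^j\in R(b^{j'})$ if and only if $j<j'$, for $j\neq j'$. So $a^0\in R(b^1)\cap R(b^3)$ and $a^2\in R(b^3)\setminus R(b^1)$. The coordinates of these four tuples show that $R_i$ is not normal for a positive set of $i$.
\end{proof}

\section{Failure of saturation in the unstable case}\label{S.failure}

By \S\ref{S.gaps}, the following applies to every analytic ideal on $\bbN$ that includes $\Fin$. In particular, it implies Theorem~\ref{T.2}.

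\begin{theorem}\label{T.unstable}
Suppose that there is a gap in every $\cI$-positive set and that $M=\prod_iM_i/\cI$ has unstable theory. Then $M$ is not $\aleph_2$-saturated, and $|M|\geq\fc$.
\end{theorem}

\begin{proof}
The ideal is atomless, so Proposition~\ref{P.stable} gives a nonempty definable box $R$ for which the set $Y$ of \S\ref{S.factors} is positive. Since $Y$ has infinitely many disjoint positive subsets, \eqref{eq.order} shows that $|M|\geq\fc$. Fix a gap $(A_\alpha,B_\alpha)$ in $Y$, and consider the first-order conditions
\begin{equation}\label{eq.type}
u^{A_\alpha}\in R(y),\qquad R(y)\cap R(v^Y)\subseteq R(v^{B_\alpha})\qquad(\alpha<\omega_1)
\end{equation}
on a tuple $y$. The conditions with $\alpha\leq\beta$ are satisfied by $y=v^{A_\beta}$. The first holds by \eqref{eq.order}. The second holds because $A_\beta\subI B_\alpha$, so that $v_i^{B_\alpha}$ is one of $v_i^{A_\beta}$ and $v_i^Y$ for almost all $i$. Thus \eqref{eq.type} is a type with at most $\aleph_1$ parameters.

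Suppose that $d$ realizes it, and let $C=\{i\in Y\mid u^1_i\in R_i(d_i)\}$. The first condition gives $A_\alpha\subI C$ for all $\alpha$. We also have $u^C\in R(d)$: for $i\in C$ use the definition of $C$, and for almost all $i\notin C$ use $u^C_i=u_i^{A_0}\in R_i(d_i)$. Since $u^C\in R(v^Y)$, the second condition gives $u^C\in R(v^{B_\alpha})$, that is, $C\subI B_\alpha$ for all $\alpha$. This contradicts the choice of the gap.
\end{proof}

\section{Saturation in the stable case}

The following notion is from \cite{Fa:CH}, extended to arbitrary index sets in \cite[Definition~5.1]{DFV}.

\begin{definition}
The ideal $\cI$ is \emph{layered} if $I$ is the union of countably many members of $\cI$ and there is a monotone $\mu\colon\cP(I)\to[0,\infty]$ such that $\cI=\{A\mid\mu(A)<\infty\}$ and every positive set has subsets in $\cI$ on which $\mu$ is arbitrarily large.
\end{definition}

For $\Fin$ take $\mu(A)=|A|$. All $F_\sigma$ ideals that include $\Fin$ are layered as well (\cite[Proposition~6.6]{Fa:CH}). A layered ideal is atomless: inside a positive set choose disjoint $V_n\in\cI$ with $\mu(V_n)\geq n$, and note that $\bigcup_nV_{2n}$ and $\bigcup_nV_{2n+1}$ are both positive.

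\begin{theorem}\label{T.stable}
If $\cI$ is layered and $M=\prod_iM_i/\cI$ has stable theory, then $M$ is $\fc$-saturated.
\end{theorem}

The proof rests on two lemmas. By a \emph{box equivalence} we mean a relation $E=[E_i]$ on $M$, where each $E_i$ is an equivalence relation on $M_i$. It is an equivalence relation, and its classes $E(a)=[E_i(a_i)]$ are boxes.

\begin{lemma}\label{L.classes}
If $\cI$ is atomless and $M$ has stable theory, then there are box equivalences $E^m$, for $m\in\bbN$, such that every subset of $M$ definable with parameters is a Boolean combination of their classes.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.QE}, such a subset is a Boolean combination of fibres of nonempty definable boxes $R=[R_i]\subseteq M\times M^l$. There are only countably many such $R$, so it suffices to treat one of them. By Proposition~\ref{P.stable}, for almost all $i$ the distinct nonempty fibres of $R_i$ are disjoint, and hence are among the classes of an equivalence relation $E_i$ on $M_i$. For other $i$ let $E_i$ be equality. If $a\in R(b)$, then $R_i(b_i)=E_i(a_i)$ for almost all $i$. Thus every nonempty fibre of $R$ is a class of $[E_i]$.
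\end{proof}

The second lemma involves no model theory.

\begin{lemma}\label{L.main}
Suppose that $\cI$ is layered, $E^m=[E^m_i]$ are box equivalences for $m\in\bbN$, and $\cU$ is an ultrafilter on the set $M$. Then there are $c^S\in M$, for $S\subseteq\bbN$, such that the following hold for every class $X$ of every $E^m$.
\begin{enumerate}
\item If $X\in\cU$, then $c^S\in X$ for all $S$.
\item If $X\notin\cU$ and $c^S,c^T\in X$, then $S\triangle T$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $m$ \emph{fixed} if some class $X^m=[X^m_i]$ of $E^m$ belongs to $\cU$, and \emph{free} otherwise. For each $n$, the intersection of the $X^m$ over all fixed $m\leq n$ belongs to $\cU$. Pick $a^n$ in this intersection. None of the classes $E^m(a^n)$ for free $m\leq n$ belongs to $\cU$, so we can pick $b^n$ in the same intersection and outside all of these classes. Then the set
\[
Z_n=\{i\mid \{a^n_i,b^n_i\}\not\subseteq X^m_i\text{ for some fixed }m\leq n\}
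\]
belongs to $\cI$, while for every free $m\leq n$ the set
\[
Y_{m,n}=\{i\mid (a^n_i,b^n_i)\notin E^m_i\}
\]
is positive.

Write $I=\bigcup_nW_n$ with $W_n\in\cI$. Recursively choose $J_0\subseteq J_1\subseteq\cdots$ in $\cI$ such that $J_n\supseteq W_n\cup Z_n$ and the block $I_n=J_{n+1}\setminus J_n$ satisfies
\[
\mu(I_n\cap Y_{m,n})\geq n\qquad\text{for all free }m\leq n.
\]
This is possible because each of the finitely many sets $Y_{m,n}\setminus J_n$ is positive, and so has a subset in $\cI$ on which $\mu$ is at least $n$. The blocks partition $I\setminus J_0$. Let $c^S_i$ be arbitrary for $i\in J_0$, and for $i\in I_n$ let
\[
c^S_i=\begin{cases}a^n_i&\text{if }n\in S,\\ b^n_i&\text{if }n\notin S.\end{cases}
\]

Suppose that $m$ is fixed. Every $i\notin J_m$ lies in a block $I_n$ with $n\geq m$, and $I_n\cap Z_n=\emptyset$, so $c^S_i\in X^m_i$. Hence all $c^S$ belong to $X^m$, and none belongs to another class of $E^m$.

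Suppose that $m$ is free and $S\triangle T$ is infinite. The set of $i$ such that $(c^S_i,c^T_i)\notin E^m_i$ includes $I_n\cap Y_{m,n}$ for all $n\geq m$ in $S\triangle T$. So $\mu$ is infinite on this set, and $c^S$ and $c^T$ lie in different classes of $E^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.stable}]
Let $\bt$ be a $1$-type over fewer than $\fc$ elements of $M$, so that $|\bt|<\fc$. The sets defined by the formulas in $\bt$ have the finite intersection property, and so they all belong to some ultrafilter $\cU$ on $M$. Apply Lemma~\ref{L.main} to $\cU$ and the relations given by Lemma~\ref{L.classes}. Fix a set $\cS\subseteq\cP(\bbN)$ of representatives for $\cP(\bbN)/\Fin$; it has cardinality $\fc$. The sets $X\subseteq M$ such that
\[
c^S\in X\iff X\in\cU\qquad\text{for all but finitely many }S\in\cS
\]
form a Boolean algebra. This algebra contains every class of every $E^m$, and therefore every set definable with parameters. Hence each formula in $\bt$ fails at $c^S$ for only finitely many $S\in\cS$. Since $|\bt|<\fc$, some $c^S$ realizes $\bt$.
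\end{proof}

Theorem~\ref{T.1} is the case $\cI=\Fin$. Its last sentence follows because $|M|\leq\fc^{\aleph_0}=\fc$ when $|M_n|\leq\fc$ for all $n$.

\section{Concluding remarks}

Neither the hypothesis on the ideal in Theorem~\ref{T.stable} nor the countability of the language can be dropped. Both examples below use only unary predicates, so their theories are stable.

\subsection{Other ideals}
Question~8.2 of \cite{DFV} asks whether Theorem~\ref{T.1} holds for every ideal on $\bbN$ that includes $\Fin$, and the ideal $\cZ_0$ of sets of asymptotic density zero is singled out there as an open case. The answer is negative, because the well-known reason why $\cP(\bbN)/\cZ_0$ is not $\aleph_1$-saturated (see \cite[\S2.5]{FS}) can be expressed with unary predicates.

\begin{example}
Let $M_i=\{0,1\}$ for $i\in\bbN$. Interpret $P_n$ in $M_i$ as $\{0,1\}$ if $2^n$ divides $i$, and as $\{0\}$ otherwise. The universe of $M=\prod_iM_i/\cZ_0$ is $\cP(\bbN)/\cZ_0$, and $P_n(x)$ says that $x\setminus 2^n\bbN$ has density zero. The type $\{x\neq\emptyset\}\cup\{P_n(x)\mid n\in\bbN\}$ is finitely satisfied by the sets $2^n\bbN$. It is omitted, since a set that satisfies $P_n$ has upper density at most $2^{-n}$. So $M$ is not even $\aleph_0$-saturated.
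\end{example}

\subsection{Uncountable languages}
It is remarked in \cite[\S1.1.2]{DFV} that countability of the language can be dropped if one asks only that types with fewer than $\fc$ formulas be realized. For Theorem~\ref{T.1} this is not so when $\CH$ fails.

\begin{example}\label{E.language}
Let $(A_\alpha,B_\alpha)$ be a gap in $\bbN$ with respect to $\Fin$, and let $M_i=\{0,1\}$. Interpret $P_\alpha$ in $M_i$ as $\{1\}$ if $i\in A_\alpha$, and $Q_\alpha$ as $\{0\}$ if $i\notin B_\alpha$. In all other cases interpret these predicates as $\{0,1\}$. In $\prod_iM_i/\Fin$, the formula $P_\alpha(x)\wedge Q_\alpha(x)$ says that $A_\alpha\subseteq^{\Fin}x\subseteq^{\Fin}B_\alpha$. These $\aleph_1$ formulas form a type that is omitted.
\end{example}

\end{document}
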